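\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\pmod}[1]{~({\rm mod}\,#1)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Residue patterns in short intervals]{Residue patterns in short intervals: Weil's theorem and units in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Weil's theorem, every pattern of $k$ consecutive Legendre symbols modulo a large prime $p$ occurs in every interval of length $p^{1/2+\epsilon}$. The conjectured length is $p^{\epsilon}$. We prove this for almost all primes, with a power saving in the number of exceptions, and with the interval allowed to depend on $p$. The same holds for the values of characters of fixed prime power order at arbitrary fixed polynomials, and for factorization types of polynomials whose Galois group has prime power order. We also show that, for almost all $p$, the values of a fixed squarefree polynomial on any interval of length $p^\epsilon$ generate $\F_p^\times$.
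\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\chi$ be a character of bounded order modulo a prime $p$, and let $f$ be a fixed polynomial with integer coefficients. How long must an interval be before $\chi(f(n))$ is sure to take all of its non-zero values there? The expected answer is $p^\epsilon$, wherever the interval lies, and likewise for several polynomials at once. For example, in a problem studied by Davenport \cite{Da}, one expects that for any signs $\sigma_1,\ldots,\sigma_k$ the system
\begin{equation}\label{pattern}
\Big(\frac{n+1}{p}\Big)=\sigma_1,\quad \ldots,\quad \Big(\frac{n+k}{p}\Big)=\sigma_k
\end{equation}
has a solution in every interval of length $p^\epsilon$, once $p$ is large.

When $f(n)=n$ and the interval starts at the origin, the question is governed by the zeros of $L(s,\chi)$. Granville and Soundararajan \cite{GS} showed that a large character sum of length $p^\epsilon$ forces a positive proportion of the low zeros off the critical line, and a zero-free half-plane has since been announced \cite{OAI}. For other intervals and other polynomials there is no such direct link with an $L$-function. Burgess's theorem \cite{Bu1} treats $f(n)=n$ on all intervals of length $p^{1/4+\epsilon}$, and also yields both signs of $(\frac{f(n)}p)$ when $f$ is a product of distinct linear factors \cite{Bu2}. For \eqref{pattern} with general $k$ one must complete the sum and apply Weil's theorem \cite{We}, which requires intervals longer than $\sqrt p$ (see \cite{MS,FKMRRS}). We know of no improvement of this exponent, even on the Generalized Riemann Hypothesis or for most primes.

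In this paper we show that the expected answer is correct for almost all primes. We begin with two special cases. Throughout, $\epsilon>0$ is arbitrary, and implied constants may depend on $\epsilon$ and on everything declared fixed.

\begin{corollary}\label{cor1}
Fix $k\ge 1$ and $0<\eta<1$. All but $O(P^{1-\eta+\epsilon})$ primes $p\le P$ have the following property: for every integer $M$ and all signs $\sigma_1,\ldots,\sigma_k$, the system \eqref{pattern} has a solution with $M<n\le M+p^\eta$.
\end{corollary}

\begin{corollary}\label{cor2}
Fix $0<\eta<1$ and a polynomial $f\in\Z[X]$ which is not a constant multiple of a square. For all but $O(P^{1-\eta+\epsilon})$ primes $p\le P$, the symbol $(\frac{f(n)}{p})$ takes both values $\pm1$ in every interval $M<n\le M+p^\eta$.
\end{corollary}

Thus, for almost all $p$, a fixed hyperelliptic curve $y^2=f(x)$ has a point over $\F_p$ with $x$ in any prescribed interval of length $p^\eta$. The order of the quantifiers matters here. If the interval is chosen before the prime, one can average over $p$ by the large sieve or by quadratic reciprocity, as in \cite{Li,KS,MSSX}. In our results each prime is tested on its own worst interval.

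Both corollaries come from a bound for the mean value of the largest gap. Suppose that to each integer $n$ we attach either nothing or a \emph{type}, periodically modulo $p$. The \emph{recurrence length} of this assignment is the least $H\ge1$ such that every type which occurs at all occurs among any $H$ consecutive integers. It is at most $p$.

\begin{theorem}\label{main1}
Fix a prime power $m$ and non-constant polynomials $f_1,\ldots,f_k\in\Z[X]$. Given a character $\chi\pmod p$, attach to each $n$ with $p\nmid f_1(n)\cdots f_k(n)$ the type
\[
\big(\chi(f_1(n)),\ldots,\chi(f_k(n))\big).
\]
Let $H(p)$ be the largest recurrence length as $\chi$ runs over the characters of order dividing $m$. Then
\[
\sum_{p\le P}H(p)\ll P^{1+\epsilon}.
\]
\end{theorem}

The exponent $1$ is best possible, and Weil's theorem gives the exponent $\frac32$. Our second theorem is a non-abelian counterpart. It is an existence form of Chebotarev's theorem over $\F_p$ in short intervals. The \emph{factorization type} of a squarefree polynomial is the multiset of degrees of its irreducible factors.

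\begin{theorem}\label{main2}
Fix $\Phi\in\Z[X,Y]$, monic in $Y$, whose discriminant $F(X)$ with respect to $Y$ is non-constant. Suppose that the Galois group of $\Phi$ over $\Q(X)$ has prime power order. Attach to each $n$ with $p\nmid F(n)$ the factorization type of $\Phi(n,Y)$ modulo $p$, and let $H_\Phi(p)$ be the recurrence length. Then
\[
\sum_{p\le P}H_\Phi(p)\ll P^{1+\epsilon}.
\]
\end{theorem}

This applies, for instance, to the iterates of $Y^2+1$.

\begin{corollary}\label{cor3}
Fix $0<\eta<1$ and a composition $f$ of monic quadratic polynomials with integer coefficients. For all but $O(P^{1-\eta+\epsilon})$ primes $p\le P$, every interval $(M,M+p^\eta]$ meets both the value set $f(\F_p)$ and its complement.
\end{corollary}

If we ask only for some value other than $0$ and $1$, then we can treat all the characters modulo $p$ at once, whatever their order.

\begin{theorem}\label{main3}
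Fix a non-constant $f\in\Z[X]$ without repeated roots. For $p$ larger than a suitable $p_0(f)$, let $H_f(p)$ be the least $H$ such that the non-zero values of $f$ at any $H$ consecutive integers generate $\F_p^\times$. Then
\[
\sum_{p_0(f)<p\le P}H_f(p)\ll P^{1+\epsilon}.
\]
\end{theorem}

The proofs estimate no character sums. Weil's theorem is used only to know that the desired types occur somewhere modulo $p$. Suppose that many primes $p$ have a long gap, and let $e_p$ be the point at which that gap ends. We find a single algebraic number $\alpha$, and many small integers $n$, such that $\alpha+n$ reduces to $e_p$ at a prime above some $p=p(n)$, while the numbers $f_i(\alpha+n)$ have only small prime factors. The prime $p(n)$ then sees the missing type at $\alpha+n$, but at none of the earlier points $\alpha+n'$. This gives a large triangular matrix. Its rank must however be small, because all the $f_i(\alpha+n)$ lie in a group with few generators.

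Lifting residues to smooth elements of a number field, and then using linear algebra, is the idea of the number field sieve \cite{BLP}. Randomizing the defining polynomial in order to count such elements rigorously appears in the work of Lee and Venkatesan \cite{LV}. Comparing a triangular matrix with a dimension bound is a standard device in combinatorics \cite{BF}, and Section 2 is in the spirit of Balog's construction \cite{Ba} of smooth numbers in short intervals. We also mention the recent paper \cite{Pal}, which uses Stepanov's method to pass the square-root barrier in the related problem of cliques in Paley graphs.

Our results fall short of the full conjectures in three ways. They do not cover every prime. They produce each type, but not with its expected frequency, so they give no cancellation in character sums. Finally, Lemma \ref{tri} works in a single characteristic, which is why Theorems \ref{main1} and \ref{main2} require prime powers.

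\section{Smooth values of norm forms}\label{smooth}

\noindent Fix a monic polynomial $Q\in\Z[X]$ of degree $D\ge1$ without repeated roots. Put
\[
\cO=\Z[X]/(Q),\qquad \cA=\mathbb R[X]/(Q),
\]
and let $\theta$ be the class of $X$. We write elements of $\cA$ as $x=\sum_{0\le j<D}x_j\theta^j$. These coordinates identify $\cA$ and its dual with $\mathbb R^D$, and $\cO$ with $\Z^D$. Let $\|x\|$ be the operator norm of multiplication by $x$, and $N(x)$ its determinant. Thus if $x$ is the class of a polynomial $r$, then $N(x)$ is the product of the values of $r$ at the roots of $Q$. The usual power series define $\exp x$ for all $x$, and $\log x$ when $\|x-1\|<1$. We write $e(t)=e^{2\pi it}$.

We need many elements of $\cO$ with smooth norm in a very thin box. They will be products of small elements, whose logarithms we control by van der Corput's test (Theorem 5.13 of \cite{Ti}). This states that if $j\ge2$, and $\phi$ is a real smooth function with $|\phi^{(j)}|\asymp\Lambda$ on an interval $I$ of length $|I|\ge1$, then
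\begin{equation}\label{vdc}
\sum_{t\in I\cap\Z}e(\phi(t))\ll |I|\,\Lambda^{1/(2^j-2)}+|I|^{1-4/2^j}\Lambda^{-1/(2^j-2)}.
\end{equation}

\begin{lemma}\label{decay}
Fix $J\ge1$. There are constants $0<\kappa\le\frac12$ and $\delta>0$ with the following property. For a large integer $y$, and a linear form $\lambda$ on $\cA$, put
\[
\cB=\{r\in\cO:\ \|r/y-1\|\le\kappa\},\qquad \mu(\lambda)=\frac1{|\cB|}\sum_{r\in\cB}e\big(\lambda(\log(r/y))\big).
\]
Then $\mu(\lambda)\ll y^{-\delta}$ whenever $y^{1/2}\le|\lambda|\le y^J$.
\end{lemma}

\begin{proof}
Choose the integer $j$ for which $\Lambda=|\lambda|y^{-j}$ lies in $[y^{-3/2},y^{-1/2})$. Then $2\le j\le J+2$. The $j$-th powers of elements of $\cO$ span $\cA$, since $x$ is a linear combination of $(1+tx)^j$ for $t=0,\ldots,j$. We may therefore choose $\omega\neq0$, from a fixed finite subset of $\cO$, with $|\lambda(\omega^j)|\gg|\lambda|$.

By convexity, $\cB$ meets each coset of $\Z\omega$ in a progression $\{r+t\omega:\ t\in I\cap\Z\}$, where $I$ is an interval with integer endpoints and $|I|\ll y$. There are $O(y^{D-1})$ non-empty progressions, because each of the corresponding cosets contains at least $y$ of the $O(y^D)$ elements of size $O(y)$. On $I$ the function $\phi(t)=\lambda(\log((r+t\omega)/y))$ satisfies
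\[
\phi^{(j)}(t)=\pm(j-1)!\,\lambda\big(\omega^j(r+t\omega)^{-j}\big)=\pm\frac{(j-1)!}{y^j}\big(\lambda(\omega^j)+O(\kappa|\lambda|)\big).
\]
If $\kappa$ is small enough, then $|\phi^{(j)}|\asymp\Lambda$. By \eqref{vdc} each progression contributes $O(y^{1-2^{-j-1}})$. Since $|\cB|\asymp y^D$, the lemma follows.
\end{proof}

\begin{lemma}\label{thin}
Put $B=D^2+D+1$, and fix $A\ge1$. Let $y$ be a large integer, and let $1\le H\le y^A$. There is a number $T$, with $y^A\le T\le y^{O(1)}$, such that at least
\[
y^{-B}\prod_{0\le j<D}\frac{T}{H^j}
\]
elements $r\in\cO$ have both of the following properties: the coefficient of $\theta^j$ in $r$ is $O(TH^{-j})$ for $0\le j<D$, and $N(r)$ is a non-zero integer with no prime factor exceeding $y^B$.
\end{lemma}

\begin{proof}
Take $J=AD^2+1$ in Lemma \ref{decay}, and fix an integer $u\ge\max(A,J/\delta)$. Put
\[
\psi(x)=\prod_{0\le j<D}\max(0,1-H^j|x_j|),\qquad W=\int_\cA\psi(x)\,dx=H^{-D(D-1)/2}.
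\]
The Fourier transform $\widehat\psi$ is a product of Fej\'er kernels. Hence $0\le\widehat\psi\le W$ and $\int\widehat\psi=1$, while
\[
\int_{|\lambda|>y^J}\widehat\psi(\lambda)\,d\lambda\ll H^Dy^{-J}\le W/y.
\]
Consider
\[
\Psi(x)=\frac1{|\cB|^u}\sum_{r_1,\ldots,r_u\in\cB}\psi\Big(x+\sum_{i=1}^u\log\frac{r_i}{y}\Big)=\int\widehat\psi(\lambda)\mu(\lambda)^ue(\lambda(x))\,d\lambda .
\]
By Lemma \ref{decay}, the range $y^{1/2}\le|\lambda|\le y^J$ contributes $O(y^{-\delta u})$, which is also $O(W/y)$. Estimating the range $|\lambda|<y^{1/2}$ trivially, we find that
\begin{equation}\label{lip}
\Psi(x)-\Psi(x')\ll W\big(y^{(D+1)/2}\|x-x'\|+y^{-1}\big).
\end{equation}

The function $\Psi$ has integral $W$ and is supported in a ball of bounded radius. So $\Psi(z)\gg W$ at some point $z$ with $\|z\|\ll1$. Choose $r_0\in\cO$ within $O(1)$ of $y^{D+1}\exp z$. Then $r_0=y^{D+1}\exp z'$ with $\|z'-z\|\ll y^{-D-1}$, and \eqref{lip} gives $\Psi(z')\gg W$. Put $T=y^{u+D+1}$. As $\psi\le1$, there are $\gg Wy^{Du}$ tuples $(r_1,\ldots,r_u)\in\cB^u$ for which
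\begin{equation}\label{prod}
r=r_0r_1\cdots r_u=T\exp x,\qquad\text{with }\ |x_j|\le H^{-j}\ \text{ for }0\le j<D.
\end{equation}

We check that these $r$ have the required properties. Each $r_i$ is invertible in $\cA$ and has $N(r_i)\ll y^{D(D+1)}$, which gives the assertion about $N(r)$. Next expand $\exp(\sum_jx_jX^j)=\sum_{n\ge0}c_nX^n$. Cauchy's estimate on the circle $|X|=\rho H$, with $\rho=2\|\theta\|+1$, gives $c_n\ll(\rho H)^{-n}$. Therefore $\exp x=\sum_{n<D}c_n\theta^n+O(H^{-D})$, which gives the assertion about the coefficients.

Finally, each $r$ has only $y^{o(1)}$ representations \eqref{prod}. Indeed $\cO$ embeds in a product of rings of integers of fixed number fields. In each of these the image of $r$ is non-zero and has $y^{o(1)}$ ideal divisors. By Dirichlet's unit theorem, a non-zero ideal has $O((\log y)^D)$ generators whose conjugates are all $O(y)$. The number of distinct $r$ is therefore at least $Wy^{Du-1}=y^{-B}WT^D$, as claimed.
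\end{proof}

\section{Long gaps and units in number fields}

\noindent Our first lemma bounds the size of a triangular system.

\begin{lemma}\label{tri}
Let $G$ be a finite group whose order is a power of a prime $\ell$, and let $\cC$ be a subset of $G$. Let $\Gamma$ be a group generated by $d$ elements. Suppose that homomorphisms $\varphi_1,\ldots,\varphi_L:\Gamma\to G$ and elements $\gamma_1,\ldots,\gamma_L\in\Gamma$ satisfy
\[
\varphi_j(\gamma_j)\in\cC\ \text{ for all }j,\qquad \varphi_i(\gamma_j)\notin\cC\ \text{ for all }i<j.
\]
Then $L\le(d+1)^{|G|}$.
\end{lemma}

\begin{proof}
Put $t=|G|$. The augmentation ideal of $\F_\ell[G]$ is nilpotent, because $G$ is an $\ell$-group. It has dimension less than $t$, so its $t$-th power is zero. Let $I$ be the augmentation ideal of $\F_\ell[\Gamma]$, and extend $\gamma\mapsto 1_\cC(\varphi_i(\gamma))$ to a linear form $\xi_i$ on $\F_\ell[\Gamma]$. This form factors through the map $\F_\ell[\Gamma]\to\F_\ell[G]$ induced by $\varphi_i$, and so vanishes on $I^t$. The matrix $(\xi_i(\gamma_j))$ is triangular with ones on the diagonal. Hence the $\xi_i$ are linearly independent, and $L\le\dim\F_\ell[\Gamma]/I^t$.

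If $g_1,\ldots,g_d$ generate $\Gamma$, then the elements $g_a-1$ span $I/I^2$, and their $i$-fold products span $I^i/I^{i+1}$. Thus $L\le\sum_{0\le i<t}d^i\le(d+1)^t$.
\end{proof}

Next we show that a polynomial with prescribed remainder modulo $Q$ often has a root at one of a given collection of marked residues. Let $Q$ be as in Section \ref{smooth}.

\begin{lemma}\label{roots}
Let $P$ be large, and let $\cP$ be a set of primes in $(P,2P]$. For each $p\in\cP$ let $a_p$ be an integer with $p\nmid Q(a_p)$. Let $r\in\Z[X]$, and let $S\ge P^3$ be an integer. There are $\gg S|\cP|/P$ polynomials
\begin{equation}\label{hdef}
h(X)=r(X)+(\tau X+s)Q(X),\qquad \tau=\pm1,\quad s\in\{1,\ldots,S\},
\end{equation}
such that $a_p$ is a simple root of $h$ modulo $p$ for at least one $p\in\cP$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Given $p$ and $\tau$, the condition $h(a_p)\equiv0\pmod p$ places $s$ in one residue class modulo $p$. For $s$ in this class,
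\[
h'(a_p)\equiv r'(a_p)+\tau Q(a_p)-r(a_p)Q'(a_p)Q(a_p)^{-1}\pmod p,
\]
which cannot vanish for both values of $\tau$. Fix $\tau$ so that it is non-zero for all $p$ in a set $\cP'\subset\cP$ with $|\cP'|\ge|\cP|/2$. Since $\sum_{p\in\cP'}1/p\le1$, inclusion-exclusion shows that the number of suitable $s$ is at least
\[
\sum_{p\in\cP'}\Big(\frac Sp-1\Big)-\sum_{\substack{p,p'\in\cP'\\ p<p'}}\Big(\frac S{pp'}+1\Big)\ge\frac S2\sum_{p\in\cP'}\frac1p-|\cP'|^2\gg\frac{S|\cP|}{P}.\qedhere
\]
\end{proof}

Lemmas \ref{thin} and \ref{roots} together allow us to lift many marked residues, to different prime moduli, into a single number field.

\begin{proposition}\label{lift}
Fix $0<\epsilon<1$ and a non-constant $F\in\Z[X]$ with leading coefficient $\pm c$, where $c\ge1$. Let $P$ be large, and let $H$ be an integer with $1\le H\le2P$. Let $\cP$ be a non-empty set of primes in $(P,2P]$, and for each $p\in\cP$ let $e_p$ be an integer with $p\nmid F(e_p)$. Then there are a number field $K$, an element $\alpha\in K$, and a set $\cN\subset\{1,\ldots,H\}$ with
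\begin{equation}\label{Nlower}
|\cN|\gg H|\cP|P^{-1-\epsilon},
\end{equation}
such that the following hold. Here $R$ is obtained from the ring of integers of $K$ by inverting all rational primes up to $P^\epsilon$.
\begin{enumerate}
\item[(i)] We have $[K:\Q]\ll1$ and $|\mathrm{disc}\,K|\le P^{O(1)}$. The number $c\alpha$ is an algebraic integer whose conjugates have modulus at most $P^{O(1)}$. In particular $\alpha\in R$.
\item[(ii)] For each $n\in\cN$ we have $F(\alpha+n)\in R^\times$.
\item[(iii)] For each $n\in\cN$ there are a prime $p=p(n)\in\cP$ and a ring homomorphism $\pi_n:R\to\F_p$ with $\pi_n(\alpha+n)=e_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q(X)=\prod(X-c\vartheta)$, where $\vartheta$ runs over the distinct roots of $F$. This is a monic polynomial in $\Z[X]$, of degree $D$ say. The polynomials $F(X)$ and $Q(cX)$ have the same roots, so each divides a power of the other in $\Z[1/b][X]$ for some fixed $b\ge1$. We may assume that $b,c\le P^\epsilon$. Then $p\nmid Q(ce_p)$ for all $p\in\cP$.

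Apply Lemma \ref{thin} with $y=\lfloor P^{\epsilon/B}\rfloor$, and with $A$ so large that $y^A\ge P^{D+4}$. Then $T\ge H^{D+1}$, and $S=\lfloor TH^{-D}\rfloor$ is at least $P^3$. Regard each element $r$ given by that lemma as a polynomial of degree less than $D$, and apply Lemma \ref{roots} to it with $a_p=ce_p$. Since $h$ determines $r$, $\tau$ and $s$ in \eqref{hdef}, we obtain
\[
\gg\frac{|\cP|}{P^{1+\epsilon}}\,V,\qquad\text{where }\ V=\prod_{j=0}^D\frac{T}{H^j},
\]
distinct polynomials $h$. Each has degree $D+1$ and leading coefficient $\pm1$, and its coefficient of $X^j$ is $O(TH^{-j})$ for $0\le j\le D+1$.

For each such $h$ and each $1\le n\le H$, form $g(X)=h(X+cn)$. Its leading coefficient is $\pm1$, and its coefficient of $X^j$ is
\[
\ll\sum_{i=j}^{D+1}TH^{-i}H^{i-j}\ll TH^{-j}.
\]
So there are only $O(V)$ possibilities for $g$. The pair $(g,n)$ determines $h$. By the pigeonhole principle, some $g$ therefore arises from $\gg H|\cP|P^{-1-\epsilon}$ different values of $n$. Fix this $g$.

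For each of these $n$ there is a prime $p=p(n)\in\cP$ such that $c(e_p-n)$ is a simple root of $g$ modulo $p$. By Hensel's lemma it lifts to a root of $g$ in $\Z_p$. This is a root of one of the at most $D+1$ monic irreducible factors of $g$ over $\Q$. Choose the factor which occurs most often, and let $\cN$ be the corresponding set of $n$, so that \eqref{Nlower} holds. Let $\beta$ be a root of this factor, and put $K=\Q(\beta)$ and $\alpha=\beta/c$. The roots of $g$ are algebraic integers of modulus $O(T)$, and $T\le P^{O(1)}$. This proves (i).

Let $n\in\cN$ and $p=p(n)$. The $p$-adic root just found defines an embedding $K\to\Q_p$, which maps $R$ into $\Z_p$ because $p>P^\epsilon$. Reducing modulo $p$ gives (iii).

Lastly, let $h$ and $r$ be the polynomials belonging to $(g,n)$. The number $\beta+cn$ is a root of $h$, and
\[
\prod_{h(\xi)=0}Q(\xi)=\pm\prod_{Q(\xi)=0}h(\xi)=\pm N(r),
\]
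where roots are counted with multiplicity. Hence the algebraic integer $Q(\beta+cn)$ divides $N(r)$, a non-zero integer whose prime factors are at most $y^B\le P^\epsilon$. So $Q(c(\alpha+n))$ is a unit of $R$. As $F(\alpha+n)$ divides a power of it in $R$, we obtain (ii).
\end{proof}

We record two consequences. First, $O(P^\epsilon)$ prime ideals are inverted in $R$, so Dirichlet's $S$-unit theorem shows that
\begin{equation}\label{gens}
R^\times\ \text{ is generated by }O(P^\epsilon)\text{ elements}.
\end{equation}
Second, if $n'<n$ both lie in $\cN$, then by (iii)
\begin{equation}\label{earlier}
\pi_n(\alpha+n')\in\{e_p-1,\,e_p-2,\,\ldots,\,e_p-H\},\qquad p=p(n).
\end{equation}

\section{Proofs of Theorems \ref{main1} and \ref{main2} and the Corollaries}

\begin{proof}[Proof of Theorem \ref{main1}]
We shall show that, uniformly for integers $1\le H\le2P$,
\begin{equation}\label{tail}
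|\{P<p\le2P:\ H(p)>H\}|\ll\frac{P^{1+C\epsilon}}{H},
\end{equation}
where $C$ does not depend on $\epsilon$. Since $H(p)\le p$, the theorem follows on summing over $H$ and over dyadic ranges of $p$, and then renaming $\epsilon$.

Put $F=f_1\cdots f_k$, and let $\mu_m$ be the group of $m$-th roots of unity. If $H(p)>H$, then for some character $\chi_p$ of order dividing $m$ there is a type $\sigma\in\mu_m^k$ which occurs, but which is missing from some $H$ consecutive integers. Let $e_p$ be its first occurrence after them. Thus $p\nmid F(e_p)$, the integer $e_p$ has type $\sigma$, and none of $e_p-1,\ldots,e_p-H$ has type $\sigma$. There are $m^k$ possible $\sigma$, so it suffices to bound the set $\cP$ of primes in \eqref{tail} with a given $\sigma$. We may assume that $\cP$ is non-empty.

Apply Proposition \ref{lift}, and put $\Gamma=\mathrm{Hom}(R^\times,\mu_m)$. By \eqref{gens}, this group is generated by $O(P^\epsilon)$ elements. For $n\in\cN$, each $f_i(\alpha+n)$ divides $F(\alpha+n)$ in $R$, and so is a unit. We may therefore define a homomorphism
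\[
\varphi_n:\Gamma\to\mu_m^k,\qquad \varphi_n(\gamma)=\big(\gamma(f_1(\alpha+n)),\ldots,\gamma(f_k(\alpha+n))\big).
\]
Let $\gamma_n=\chi_{p(n)}\circ\pi_n\in\Gamma$. For any $n,n'\in\cN$, the vector $\varphi_{n'}(\gamma_n)$ is the type of the residue $\pi_n(\alpha+n')$ modulo $p(n)$. It equals $\sigma$ when $n'=n$, and by \eqref{earlier} it differs from $\sigma$ when $n'<n$. Lemma \ref{tri}, with $G=\mu_m^k$ and $\cC=\{\sigma\}$, gives $|\cN|\ll P^{\epsilon m^k}$. Comparing this with \eqref{Nlower}, we obtain \eqref{tail} with $C=m^k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It is enough to prove \eqref{tail} for $H_\Phi(p)$. Let $G$ be the Galois group of $\Phi$ over $\Q(X)$, regarded as a group of permutations of the roots. Its order is a power of a prime $\ell$, and we may assume that $\ell\le P^\epsilon$. As before we reduce to a set $\cP$ of primes, a single factorization type $\sigma$, and integers $e_p$ of type $\sigma$ such that none of $e_p-1,\ldots,e_p-H$ has type $\sigma$. Apply Proposition \ref{lift} to the discriminant $F$.

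For $n\in\cN$, the monic polynomial $\Phi(\alpha+n,Y)\in R[Y]$ has discriminant in $R^\times$. Its splitting field over $K$ is thus unramified at all primes of $R$. Since it is a separable specialization of $\Phi$, its Galois group is a subgroup of $G$ after a suitable numbering of the roots. Let $E$ be the compositum of these splitting fields, and put $\Gamma=\mathrm{Gal}(E/K)$. The actions on the roots give homomorphisms $\varphi_n:\Gamma\to G$. Together they embed $\Gamma$ in a power of $G$, so $\Gamma$ is an $\ell$-group.

We claim that $\Gamma$ is generated by $O(P^\epsilon)$ elements. By Burnside's basis theorem, the number of generators needed is $\dim\mathrm{Hom}(\Gamma,\Z/\ell\Z)$. Let $K'=K(\mu_\ell)$, and let $R'$ be the integral closure of $R$ in $K'$. As $[K':K]$ is prime to $\ell$, we have $\Gamma\cong\mathrm{Gal}(EK'/K')$. By Kummer theory, $\mathrm{Hom}(\Gamma,\Z/\ell\Z)$ embeds in the group of classes in $K'^\times/(K'^\times)^\ell$ whose valuation at every prime of $R'$ is divisible by $\ell$. This group has order
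\[
|R'^\times/(R'^\times)^\ell|\cdot|\mathrm{Cl}(R')[\ell]|.
\]
The first factor is $\ell^{O(P^\epsilon)}$ by the $S$-unit theorem. The second is at most the class number of $K'$, which is $P^{O(1)}$ by (i) and Minkowski's bound. This proves the claim.

The kernel of $\pi_n$ is a prime of $R$ with residue field $\F_{p(n)}$. Let $\gamma_n\in\Gamma$ be a Frobenius element there. By Dedekind's theorem, the cycle type of $\varphi_{n'}(\gamma_n)$ is the factorization type of $\Phi(\pi_n(\alpha+n'),Y)$ over $\F_{p(n)}$. This is $\sigma$ when $n'=n$, and by \eqref{earlier} it is not $\sigma$ when $n'<n$. Apply Lemma \ref{tri}, with $\cC$ the set of elements of $G$ of cycle type $\sigma$. We get $|\cN|\ll P^{\epsilon|G|}$, and \eqref{tail} follows from \eqref{Nlower}.
\end{proof}

For the corollaries we recall Weil's bound (Theorem 11.23 of \cite{IK}). If $\chi\pmod p$ has order $m>1$, and $g\in\F_p[X]$ is not a constant multiple of an $m$-th power, then
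\begin{equation}\label{weil}
\Big|\sum_{n\in\F_p}\chi(g(n))\Big|\le(\deg g-1)\sqrt p .
\end{equation}

\begin{proof}[Proofs of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}]
Applying Theorem \ref{main1} in dyadic ranges, we see that $H(p)\le p^\eta$ for all but $O(P^{1-\eta+\epsilon})$ primes $p\le P$. The same holds for $H_\Phi(p)$, by Theorem \ref{main2}. It remains to check that, for large $p$, the required types occur somewhere.

For Corollary \ref{cor1} take $m=2$ and $f_i=X+i$. Expanding $\prod_i(1+\sigma_i(\frac{n+i}p))$ and using \eqref{weil}, we find that \eqref{pattern} has $p/2^k+O(\sqrt p)$ solutions modulo $p$.

For Corollary \ref{cor2} take $m=2$, $k=1$ and $f_1=f$. For large $p$, the reduction of $f$ is not a constant multiple of a square, and so both signs occur by \eqref{weil}.

For Corollary \ref{cor3} take $\Phi=f(Y)-X$. Its roots are found by successively extracting square roots, so its Galois group is a $2$-group. Its discriminant $F$ has degree $\deg f-1\ge1$. We have $p/\deg f\le|f(\F_p)|\le(p+1)/2$. So for large $p$ there are residues $n$ with $p\nmid F(n)$ both inside and outside $f(\F_p)$. The factorization type of $f(Y)-n$ determines which of the two holds.
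\end{proof}

\section{Characters of arbitrary order: Proof of Theorem \ref{main3}}

\noindent For large $p$ the reduction of $f$ is non-constant and squarefree. By \eqref{weil}, no non-principal character is then trivial on all the non-zero values of $f$. Hence $H_f(p)$ exists and is at most $p$, and it suffices to prove \eqref{tail} for $H_f(p)$.

Let $\cP$ be the set of primes in $(P,2P]$ with $H_f(p)>H$, which we may assume is non-empty. For $p\in\cP$ there is a proper subgroup $U_p$ of $\F_p^\times$ such that $f$ takes values in $U_p\cup\{0\}$ at some $H$ consecutive integers. Let $e_p$ be the first integer after them with $f(e_p)\notin U_p\cup\{0\}$. Apply Proposition \ref{lift} with $F=f$, and put $w_n=f(\alpha+n)\in R^\times$ for $n\in\cN$. By (iii) and \eqref{earlier},
\[
\pi_n(w_n)\notin U_{p(n)},\qquad \pi_n(w_{n'})\in U_{p(n)}\quad\text{for }n'\in\cN\text{ with }n'<n.
\]
So no $w_n$ lies in the group generated by the earlier ones. It follows that the $2^{|\cN|}$ products $\prod_{n\in\mathcal M}w_n$, with $\mathcal M\subset\cN$, are distinct.

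We now count these products in another way. By (i), the number $c^{\deg f}w_n$ is a non-zero algebraic integer of bounded degree whose conjugates have modulus at most $P^{O(1)}$. Hence the valuations of $w_n$, and the logarithms of the moduli of its conjugates, are all $O(\log P)$. For a product of at most $2P$ of the $w_n$ they are all $O(P^2)$. Record the valuations of such a product at the $O(P^\epsilon)$ prime ideals inverted in $R$, together with the integer parts of the logarithms of the moduli of its conjugates. There are at most $\exp(O(P^\epsilon\log P))$ possible records. The quotient of two products with the same record is an algebraic integer of bounded degree with bounded conjugates, and there are $O(1)$ such numbers. Therefore
\[
|\cN|\ll P^\epsilon\log P .
\]
Together with \eqref{Nlower} this gives $|\cP|\ll P^{1+3\epsilon}/H$, which completes the proof. \qed

\end{document}
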